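\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Fb}{\bar F}
\newcommand{\one}{\mathbf 1}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\calZ}{\mathcal Z}
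\newcommand{\sfP}{\mathsf P}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\title{A Sharp Threshold between Stability and Chaos\\ in Fragmented Limit-Order Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The order-routing model of \citet{MMZ} has a unique fluid equilibrium. We determine exactly which order flows make this equilibrium locally stable however the market is fragmented. The criterion is a single inequality for the distribution of investor types. It fails for exponential, gamma, half-normal and lognormal types once enough investors use limit orders. When it fails, two exchanges suffice to produce permanent liquidity cycles, and the stationary laws of the discrete system then stay away from the equilibrium. With more exchanges the model becomes universal: without changing the investors or the aggregate order rates, one can make it follow any flow on any compact manifold, with arbitrarily small error in the velocity and for all times. In particular, it can be chaotic. Under a unimodality condition, we also characterize the type distributions for which every market is globally stable.
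\end{abstract}

\begin{description}
\item[Mathematics Subject Classification (2020):] 60K25, 90B22, 34D23, 37D45
\item[JEL Classification:] C02, C62, G10
\item[Keywords:] order routing, fragmented markets, fluid limits, stability, limit cycles, chaos, realization of vector fields
\end{description}

\section{Introduction}

When a stock trades on many exchanges, investors must decide where to send their orders, and these decisions shape the queues that later investors observe. \citet{MMZ} (henceforth MMZ) describe this feedback by a queueing model in which each investor weighs rebates against delays according to a type $\gamma$ with density $f$. The fluid version of the model has a unique equilibrium, and most of their analysis takes place there. It is therefore essential to know whether the market actually settles at this point.

Two results support the view that it does. MMZ prove global stability for two exchanges. \citet{MNS} (henceforth MNS) derive the fluid model from the discrete one. They also prove local stability for any number of exchanges, and global stability when all exchanges are equally attractive to market orders. Both papers assume that $\gamma f(\gamma)$ decreases on a range that includes all types who use limit orders. For exponential types, this requires that at most a fraction $1/e$ of the optimizing investors use limit orders in equilibrium. Since a market with one exchange is stable for every type distribution, it is natural to ask whether the assumption is only a convenience, or whether fragmentation can destabilize an order flow.

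We show that it can, and we find the exact threshold. Fix the type distribution $F$ and the aggregate order rates. These determine the lowest type $\gamma^*$ that uses limit orders in equilibrium. By Theorem~\ref{thm:threshold}, the equilibrium is locally stable for \emph{every} way of fragmenting the market if and only if
\[
\gamma f(\gamma)\le \gamma^*f(\gamma^*)+1-F(\gamma)\qquad\text{for all }\gamma\ge\gamma^*.
\]
Otherwise there is a market with two exchanges in which every nonstationary trajectory converges to a cycle. The mechanism is a flight to speed. Longer delays move investors from a slow exchange with a high rebate to a fast one. The growing queue there draws market orders away from the slow exchange, which lengthens delays further.

Our central result, Theorem~\ref{thm:universal}, shows that beyond the threshold nothing restricts the dynamics. Take any order flow that violates the inequality and satisfies a mild nondegeneracy condition, and any vector field on a compact manifold. Then some market has a trapping region on which a smooth function of the queue lengths follows this vector field, up to an arbitrarily small error in the velocity. Thus fragmentation alone can create chaos, or any number of coexisting attractors, although the equilibrium remains unique. The difficulty is that the exchanges interact only through one scalar, the workload, and that the nonlinearity is fixed by $F$. We first choose the exchanges so that the workload carries many oscillations with prescribed interactions. We then use $1{:}3$ resonances to make the amplitudes of these oscillations solve the desired equation.

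Two further results complete the picture. Theorem~\ref{thm:global} gives global convergence criteria for heterogeneous exchanges. If $\gamma^2f(\gamma)$ is unimodal, they lead to a dichotomy (Corollary~\ref{cor:dichotomy}): either this function is nondecreasing and all markets are globally stable, or the model is universal whenever the share of limit orders is high enough. Theorem~\ref{thm:stoch} shows that the cycles persist in the steady state of the discrete system.

Oscillating fluid limits are known for queues with delayed information \citep{PRW} and for switching overload controls \citep{PW}. In the present model, information is current and the vector field is smooth. Results that realize arbitrary dynamics within a class of equations include those of \citet{Smale} for competing species, \citet{Pol} and \citet{DP} for parabolic equations, and \citet{VR} for networks. We borrow from this literature the strategy of creating many critical modes and of approximating a vector field by means of fast auxiliary variables. Systems with one scalar nonlinearity and many Hopf bifurcations are designed and explored by \citet{HPRO}.

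\paragraph{Structure of the paper:} Section~\ref{sec:model} recalls the model and Section~\ref{sec:results} states the results. The threshold and the global stability results are proved in Section~\ref{sec:stab}, universality in Section~\ref{sec:univ}, and the results for the discrete system in Section~\ref{sec:stoch}.

\paragraph{Notation:}
\begin{itemize}
\item We write $[N]=\{1,\dots,N\}$, $a^\pm=\max\{\pm a,0\}$ and $\Fb=1-F$.
\item The vectors $e_i$ form the standard basis of $\R^N$, and $\one=(1,\dots,1)^\top$.
\item The imaginary unit is $\ii$, and $\Res_sG$ is the residue of $G$ at $s$.
\end{itemize}

\section{The Order-Routing Model}\label{sec:model}

\subsection{Order Flows and Markets}

Market orders arrive at rate $\mu$. Limit orders that are dedicated to a particular exchange arrive at total rate $\lambda$. Optimizing investors arrive at rate $\Lambda$, with independent types drawn from $F$. We call $(F,\mu,\lambda,\Lambda)$ the \emph{order flow}. Orders have unit size; in the fluid model, other mean sizes can be absorbed into the rates.

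A \emph{market} for this order flow consists of a number $N\ge1$ of exchanges, dedicated rates $\lambda_i>0$ with $\sum_i\lambda_i=\lambda$, weights $\beta_1\ge\dots\ge\beta_N>0$, distinct rebates $r_i\ge0$, and a rebate $r_0<0$ for immediate execution. Given queue lengths $q\in\R_+^N\setminus\{0\}$, the \emph{workload} is $W=\beta\cdot q$. Exchange $i$ then receives market orders at rate $\mu\beta_iq_i/W$, so its expected delay is $W/(\mu\beta_i)$.

\subsection{Routing of Limit Orders}

An investor of type $\gamma$ picks the option $i\in\{0\}\cup[N]$ that maximizes $\gamma r_i-W/(\mu\beta_i)$, where $1/\beta_0=0$. Option $0$ is immediate execution and leaves the queues unchanged. As $\gamma/W$ grows, the maximizer moves from $0$ through options with increasing rebates and decreasing weights. Hence there are thresholds $0<a_1\le\dots\le a_{N+1}=\infty$, with $a_1<\infty$, such that exchange $i$ is chosen with probability
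\begin{equation}\label{chi}
\chi_i(W)=\Fb(a_iW)-\Fb(a_{i+1}W).
\end{equation}
Conversely, any $\beta_1>\dots>\beta_N>0$ and $0<a_1<\dots<a_N<\infty$ arise in this way. It suffices to take $r_1=0$ and
\begin{equation}\label{rebates}
r_i-r_{i-1}=\frac{1}{\mu a_i}\Big(\frac1{\beta_i}-\frac1{\beta_{i-1}}\Big),\qquad i\in[N],
\end{equation}
because the advantage of option $i$ over $i-1$ is then $(r_i-r_{i-1})(\gamma-a_iW)$. We construct all our examples by specifying such thresholds, so no exchange in them is dominated.

\subsection{Queue Dynamics}

The $n$-th discrete system is the Markov chain on $n^{-1}\mathbb Z_+^N$ with transitions
\begin{equation}\label{chain}
q\to q+\frac{e_i}{n}\ \text{ at rate } n(\lambda_i+\Lambda\chi_i),\qquad
q\to q-\frac{e_i}{n}\ \text{ at rate } n\mu\frac{\beta_iq_i}{W},
\end{equation}
where $0/0=0$. As in MNS, investors in the discrete system assign delay zero to an empty queue, which modifies \eqref{chi} on the boundary of the orthant. The fluid model is
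\begin{equation}\label{fluid}
\dot Q^i_t=\lambda_i+\Lambda\chi_i(W_t)-\mu\frac{\beta_iQ^i_t}{W_t},\qquad W_t=\beta\cdot Q_t,\qquad Q_0\in\R^N_+\setminus\{0\}.
\end{equation}

\section{Main Results}\label{sec:results}

The following assumption is in force throughout.

\begin{assumption}\label{ass}
\begin{enumerate}
\item[\bf(i)] $F$ has a smooth and strictly positive density $f$ on $(0,\infty)$.
\item[\bf(ii)] $0<\lambda<\mu<\lambda+\Lambda$.
\item[\bf(iii)] The function $\gamma^2f(\gamma)$ is not affine on any interval.
\end{enumerate}
\end{assumption}

Part (ii) is the rate condition of MMZ and MNS. Part (iii) holds for every real-analytic density, since $c_1/\gamma+c_2/\gamma^2$ is never a density on $(0,\infty)$. It is used only in Theorem~\ref{thm:universal} and the two corollaries.

Define the \emph{marginal type} $\gamma^*$ by
\begin{equation}\label{gstar}
\Fb(\gamma^*)=\frac{\mu-\lambda}{\Lambda}.
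\end{equation}
Summing \eqref{fluid} over $i$ shows that each market has exactly one equilibrium $Q^*$, with
\[
W^*=\frac{\gamma^*}{a_1},\qquad Q^{*i}=\frac{W^*}{\mu\beta_i}\big(\lambda_i+\Lambda\chi_i(W^*)\big).
\]
The number \eqref{gstar} is the fraction of optimizing investors who use limit orders in equilibrium. We call it the \emph{limit-order share}. It does not depend on the market.

\subsection{The Stability Threshold}

\begin{definition}
The order flow is \emph{subcritical} if
\begin{equation}\label{rho}
\rho(\gamma):=\gamma^*f(\gamma^*)+\Fb(\gamma)-\gamma f(\gamma)\ge0\qquad\text{for all }\gamma\ge\gamma^*,
\end{equation}
and \emph{supercritical} otherwise.
\end{definition}

An equilibrium is a \emph{source} if all eigenvalues of its Jacobian have positive real part.

\begin{theorem}\label{thm:threshold}
\begin{enumerate}
\item[\bf(i)] If the order flow is subcritical, then $Q^*$ is locally exponentially stable in every market.
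\item[\bf(ii)] If it is supercritical, then there is a market with two exchanges in which $Q^*$ is a source. In any such market, every solution with $Q_0\ne Q^*$ converges to a nonconstant periodic orbit.
\end{enumerate}
\end{theorem}

\begin{remark}
The assumptions of MMZ and MNS make $\gamma f(\gamma)$ decreasing on $[\gamma^*,\infty)$, which implies \eqref{rho}. For $f(\gamma)=e^{-\gamma}$ they require a limit-order share of at most $1/e\approx0.368$. Condition \eqref{rho} holds exactly when $\gamma^*$ is at least the smaller root of $\gamma e^{-\gamma}=e^{-2}$, that is, when the share is at most $0.853\ldots$

For a concrete unstable market with these types, take $\Lambda=100$, $\mu=97$, $\lambda_1=\lambda_2=1$, $\beta=(20,1)$ and $(r_0,r_1,r_2)=(-3,1,3)$. Then $\gamma^*=-\log0.95$ and $a_2=38a_1$. The matrix $J$ in \eqref{L} has positive determinant and trace $0.44\ldots$, so $Q^*$ is a source.
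\end{remark}

\subsection{Universality beyond the Threshold}

A \emph{trapping region} is a nonempty compact set $\calU\subset(0,\infty)^N$ such that solutions started in $\calU$ lie in its interior for all $t>0$.

\begin{theorem}\label{thm:universal}
Fix a supercritical order flow. Let $X$ be a smooth vector field on a compact Riemannian manifold $M$ without boundary, and let $\eps>0$. Then there are a market, a trapping region $\calU$, a smooth map $\pi:\calU\to M$ with a continuous right inverse $\sigma:M\to\calU$, and a constant $\theta>0$ such that every solution of \eqref{fluid} with $Q_0\in\calU$ satisfies
\begin{equation}\label{emul}
\Big|\frac1\theta\frac{d}{dt}\pi(Q_t)-X(\pi(Q_t))\Big|<\eps
\quad\text{and}\quad\Big|\frac{W_t}{W^*}-1\Big|<\eps\qquad\text{for all }t\ge0.
\end{equation}
The same holds for all markets with sufficiently close parameters $(\lambda_i,\beta_i,r_i)$.
\end{theorem}

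Since \eqref{emul} holds for all times, robust long-run features of $X$ pass to the market. We record two of them.

\begin{corollary}\label{cor:chaos}
Fix a supercritical order flow.
\begin{enumerate}
\item[\bf(i)] For every $k$, some market has $k$ disjoint trapping regions.
\item[\bf(ii)] Some market has a trapping region with a compact cross-section $\calS$ whose return map $\calT$, restricted to $\bigcap_n\calT^n\calS$, has the toral automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ as a topological factor. In particular, $\calT$ has positive topological entropy.
\end{enumerate}
\end{corollary}

\begin{remark}
The type distribution is given and is not adapted to $X$. For instance, the theorem applies to exponential types with any limit-order share above $0.854$. The markets in the proof have many exchanges and widely separated weights, and their fluctuations are small. In contrast, the two-exchange cycles can be arbitrarily large; see Corollary~\ref{cor:dichotomy}.
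\end{remark}

\subsection{Global Stability}

We call $Q^*$ \emph{globally stable} if it is locally exponentially stable and attracts every solution of \eqref{fluid}.

\begin{theorem}\label{thm:global}
\begin{enumerate}
\item[\bf(i)] If $\gamma^2f(\gamma)$ is nondecreasing, then $Q^*$ is globally stable in every market.
\item[\bf(ii)] Suppose that $\gamma_0\in(0,\gamma^*)$ satisfies
\begin{equation}\label{G}
\int_{\gamma_0}^\infty\big(2f(\gamma)+\gamma f'(\gamma)\big)^+d\gamma<\Fb(\gamma^*).
\end{equation}
Then, in every market, each solution with $W_t/W^*\ge\gamma_0/\gamma^*$ for all large $t$ converges to $Q^*$. If $\beta_N/\beta_1>\gamma_0/\gamma^*$, then $Q^*$ is globally stable.
\item[\bf(iii)] If $\gamma^2f(\gamma)$ is unimodal and $\inf_{\gamma\ge\gamma^*}\rho(\gamma)>0$, then such a $\gamma_0$ exists.
\end{enumerate}
\end{theorem}

Here unimodal means nondecreasing up to some $\hat\gamma\in(0,\infty]$ and nonincreasing afterwards. Equivalently, the cost of waiting $1/\gamma$ has a unimodal density. For such distributions the threshold is therefore also sharp in a nonlinear sense. Strictly below it, there is a band around $W/W^*=1$, the same for all markets, in which only convergent solutions can remain. Above it, every such band contains all the dynamics of Theorem~\ref{thm:universal}.

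\begin{corollary}\label{cor:dichotomy}
Suppose that $\gamma^2f(\gamma)$ is unimodal. Then exactly one of the following holds.
\begin{enumerate}
\item[\bf(a)] The function $\gamma^2f(\gamma)$ is nondecreasing, and $Q^*$ is globally stable for all order rates and all markets.
\item[\bf(b)] The order flow is supercritical, and hence Theorem~\ref{thm:universal} applies, whenever the limit-order share is close enough to one. Moreover, given $C>1$, for all shares close enough to one there is a two-exchange market in which $\limsup_tW_t>C\liminf_tW_t$ for every $Q_0\neq Q^*$.
\end{enumerate}
\end{corollary}

\begin{remark}
The half-Cauchy distribution falls under (a). The exponential, gamma, Weibull, half-normal and lognormal distributions fall under (b). For subcritical order flows in case (b), we do not decide whether large oscillations can coexist with the stable equilibrium when the weights are too far apart for Theorem~\ref{thm:global}(ii).
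\end{remark}

\subsection{The Steady State of the Discrete System}

\begin{theorem}\label{thm:stoch}
In every market, the chain \eqref{chain} is positive recurrent. Its stationary laws $\sfP_n$ are tight, and each of their limit points is invariant for \eqref{fluid}.
\begin{enumerate}
\item[\bf(i)] If $Q^*$ is globally stable, then $\sfP_n$ converges weakly to the point mass at $Q^*$.
\item[\bf(ii)] If $N=2$ and $Q^*$ is a source, then $\sfP_n(O)\to0$ for some neighborhood $O$ of $Q^*$, and each limit point is carried by nonconstant periodic orbits.
\end{enumerate}
\end{theorem}

Thus every supercritical order flow has a market in which the stochastic system spends a vanishing fraction of its time near the unique fluid equilibrium.

\section{Proofs of Theorems \ref{thm:threshold} and \ref{thm:global}}\label{sec:stab}

We begin with a bound on the workload, in the spirit of Lemma~4.3 of MNS.

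\begin{lemma}\label{lem:bound}
Each solution of \eqref{fluid} exists for all $t\ge0$, stays in a compact subset of $\R_+^N\setminus\{0\}$, and satisfies $\liminf_tW_t\ge W^*\beta_N/\beta_1$.
\end{lemma}

\begin{proof}
The vector field is smooth on $\{W>0\}$, and $\dot Q^i>0$ when $Q^i=0$. The total mass $S=\sum_iQ^i$ satisfies $\beta_NS\le W\le\beta_1S$ and
\begin{equation}\label{mass}
\dot S=\Lambda\big(\Fb(a_1W)-\Fb(\gamma^*)\big).
\end{equation}
Hence $\dot S<0$ when $S>W^*/\beta_N$. Also $\dot S\ge\Lambda(\Fb(a_1\beta_1S)-\Fb(\gamma^*))$, which is positive when $S<W^*/\beta_1$. So $S$ is bounded away from $0$ and $\infty$, and $\liminf_tS_t\ge W^*/\beta_1$.
\end{proof}

We may therefore use the time $\tau=\int_0^t\mu/W_s\,ds$. With $x_i=\beta_iQ^i$, the fluid model becomes
\begin{equation}\label{x}
x_i'=\beta_i\big(h_i(W)-x_i\big),\qquad W=\sum_ix_i,\qquad h_i(W)=\frac W\mu\big(\lambda_i+\Lambda\chi_i(W)\big),
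\end{equation}
where a prime on a function of time denotes $d/d\tau$. Set
\[
m(\gamma)=\big(\gamma\Fb(\gamma)\big)'=\Fb(\gamma)-\gamma f(\gamma),\qquad m(\infty)=0.
\]
Since $f$ is integrable, $\limsup_{\gamma\to\infty}m(\gamma)=0$. Moreover,
\begin{gather}
\rho=\gamma^*f(\gamma^*)+m=\Fb(\gamma^*)+m-m(\gamma^*),\qquad \gamma m'(\gamma)=-\big(\gamma^2f(\gamma)\big)',\label{m}\\
\mu h_i'(W)=\lambda_i+\Lambda\big(m(a_iW)-m(a_{i+1}W)\big).\label{hprime}
\end{gather}
Let $k_i=h_i'(W^*)$. The Jacobian $J$ of \eqref{x} at the equilibrium is a rank-one perturbation of a diagonal matrix, and
\begin{equation}\label{L}
\begin{gathered}
J_{ij}=\beta_ik_i-\beta_i\delta_{ij},\qquad
\det(s-J)=L(s)\prod_i(s+\beta_i),\\
L(s)=1-\sum_i\frac{k_i\beta_i}{s+\beta_i}.
\end{gathered}
\end{equation}
By \eqref{gstar} and \eqref{hprime},
\begin{equation}\label{phi}
\varphi_j:=1-\sum_{i\le j}k_i=\frac1\mu\Big(\sum_{i>j}\lambda_i+\Lambda\rho(a_{j+1}W^*)\Big),\qquad j\in[N].
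\end{equation}
In particular $L(0)=\varphi_N=\varphi^*$, where $\varphi^*:=\Lambda\gamma^*f(\gamma^*)/\mu>0$.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(i) By \eqref{rho} and \eqref{phi}, all $\varphi_j$ are positive. For $\omega\in\R$, put $t_j=\beta_j^2/(\beta_j^2+\omega^2)$ and $t_{N+1}=0$, so that $1\ge t_1\ge\dots\ge t_{N+1}$. Summation by parts gives
\[
\operatorname{Re}L(\ii\omega)=1-t_1+\sum_{j=1}^N(t_j-t_{j+1})\varphi_j\ge\min\{1,\varphi_1,\dots,\varphi_N\}>0.
\]
The function $L$ is holomorphic on $\{\operatorname{Re}s\ge0\}$ and tends to $1$ at infinity. By the minimum principle, $\operatorname{Re}L>0$ on this half-plane, so $J$ has no eigenvalue there.

(ii) Take $a_1=\gamma^*$, so that $W^*=1$, and take $a_2>\gamma^*$ with $\rho(a_2)<0$. For small $\lambda_2>0$, \eqref{phi} gives $k_1>1$. We have $\det J=\beta_1\beta_2\varphi^*>0$, and
\[
\operatorname{tr}J=\beta_1(k_1-1)+\beta_2(k_2-1)
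\]
is positive when $\beta_1/\beta_2$ is large. Then $Q^*$ is a source. The $\omega$-limit set of any other solution is compact by Lemma~\ref{lem:bound} and contains no equilibrium. By the Poincar\'e--Bendixson theorem it is a periodic orbit.
\end{proof}

The next lemma is the main step towards Theorem~\ref{thm:global}. It uses the type of integral inequality for monotone functions that underlies the multipliers of \citet{ZF}.

\begin{lemma}\label{lem:conv}
Suppose that $W$ remains in a compact interval $I\subset(0,\infty)$ along a solution of \eqref{x}, and that $\sum_i(h_i')^+<1$ on $I$. Then the solution converges to the equilibrium.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\sum_i(h_i')^+\le1-N\eps$ on $I$. On $I$, let $u_i$ be a primitive of $(h_i')^++\eps$, and put $v_i=u_i-h_i$ and $v_0(w)=w-\sum_iu_i(w)$. Extend these functions affinely to $C^1$ functions on $\R$. Then $v_0$ is nondecreasing, and for $i\in[N]$ the derivatives of $u_i$ and $v_i$ are bounded and at least $\eps$. Define $U_i,V_i,y_i,z_i$ by
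\[
U_i'=\beta_iy_i,\quad y_i=u_i(W)-U_i,\qquad V_i'=\beta_iz_i,\quad z_i=v_i(W)-V_i,
\]
with $U_i(0)=x_i(0)$ and $V_i(0)=0$. All of them are bounded, and $x_i=U_i-V_i$. Since $W=\sum_ix_i$,
\[
Y:=\sum_jy_j=-v_0(W)-\sum_kV_k.
\]
Write $a\doteq b$ if $a-b$ is the derivative of a bounded function of time. Differentiating $U_jV_k$, and integrating by parts, we find
\[
(\beta_j+\beta_k)y_jz_k\doteq\beta_jy_jv_k(W)+\beta_kz_ku_j(W),\qquad
y_j\big(v_0(W)\big)'\doteq-U_j\big(v_0(W)\big)'\doteq\beta_jy_jv_0(W).
\]
Consequently,
\begin{equation}\label{diss}
0\doteq-YY'\doteq\sum_j\beta_jy_jv_0(W)+\sum_{j,k\in[N]}\frac{\beta_k}{\beta_j+\beta_k}\big(\beta_jy_jv_k(W)+\beta_kz_ku_j(W)\big).
\end{equation}
Let $W_j=u_j^{-1}(U_j)$. The product $y_jv_k(W_j)$ is a function of $U_j$ times $U_j'$, so $y_jv_k(W_j)\doteq0$. Therefore
\[
y_jv_k(W)\doteq\big(u_j(W)-u_j(W_j)\big)\big(v_k(W)-v_k(W_j)\big).
\]
The right side is nonnegative for $k=0$, and at least $cy_j^2$ for $k\in[N]$, with some $c>0$. Symmetrically, $z_ku_j(W)$ is equivalent to a function that is at least $cz_k^2$. Integrating \eqref{diss} shows that all $y_j$ and $z_j$ are square integrable on $[0,\infty)$. So is $x_j'=\beta_j(y_j-z_j)$. As $x'$ is uniformly continuous, it tends to zero. Every limit point of $x$ is thus an equilibrium, and there is only one.
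\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
(i) For $0<a\le b\le\infty$, the function
\[
W\big(\Fb(aW)-\Fb(bW)\big)=\int_a^b(sW)^2f(sW)\,\frac{ds}{s^2}
\]
is nondecreasing in $W$. Taking $(a,b)=(1,\infty)$ gives $m\ge0$, so the order flow is subcritical. Taking $(a,b)=(a_i,a_{i+1})$ shows that $h_i$ is increasing. Let $\overline W=\limsup W$. By \eqref{x}, $\limsup x_i\le h_i(\overline W)$, and hence
\[
\overline W\le\sum_ih_i(\overline W)=\overline W\,\frac{\lambda+\Lambda\Fb(a_1\overline W)}{\mu}.
\]
This means $\overline W\le W^*$. Since $\liminf W>0$, the same argument gives $\liminf W\ge W^*$. Thus $W\to W^*$ and $x_i\to h_i(W^*)$.

(ii) The integrand in \eqref{G} is $(m')^-$. By \eqref{hprime} and $\limsup_{\gamma\to\infty}m(\gamma)=0$, for $a_1W\ge\gamma_0$ we have
\[
\mu\sum_ih_i'(W)^+\le\lambda+\Lambda\int_{\gamma_0}^\infty(m')^-\,d\gamma<\mu.
\]
So the first claim follows from Lemmas~\ref{lem:bound} and \ref{lem:conv}. If $\beta_N/\beta_1>\gamma_0/\gamma^*$, it applies to all solutions by Lemma~\ref{lem:bound}. Local stability holds because \eqref{G} and \eqref{m} imply \eqref{rho}.

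(iii) By \eqref{m}, $m$ is first nonincreasing and then nondecreasing. Hence
\[
\int_{\gamma^*}^\infty(m')^-\,d\gamma=m(\gamma^*)-\inf_{\gamma\ge\gamma^*}m(\gamma)=\Fb(\gamma^*)-\inf_{\gamma\ge\gamma^*}\rho(\gamma)<\Fb(\gamma^*),
\]
and \eqref{G} holds for $\gamma_0$ slightly below $\gamma^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
If $\gamma^2f$ is nondecreasing, (a) is Theorem~\ref{thm:global}(i). Otherwise $\hat\gamma<\infty$. By \eqref{m} and Assumption~\ref{ass}(iii), $m$ increases strictly to $0$ on $[\hat\gamma,\infty)$, so it is negative there. For $2\gamma\le\hat\gamma$ we have $\gamma f(\gamma)\le2(F(2\gamma)-F(\gamma))$. Thus $\gamma f(\gamma)\to0$ and $m(\gamma)\to1$ as $\gamma\to0$. In particular $\rho(\hat\gamma)<0$ when $\gamma^*$ is small.

Now take $a_1=\gamma^*$ and $a_2=C\hat\gamma$. If $\gamma^*$ and then $\lambda_2$ are small enough,
\[
\mu\big(1-h_1'(W)\big)=\lambda_2+\Lambda\big(\Fb(\gamma^*)-m(\gamma^*W)+m(a_2W)\big)<0\quad\text{for }W\in[1/C,C].
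\]
For large $\beta_1/\beta_2$, the divergence $\sum_i\beta_i(h_i'(W)-1)$ of \eqref{x} is then positive on the strip $1/C\le W\le C$. So $Q^*$ is a source, and by Bendixson's criterion every periodic orbit leaves the strip. By \eqref{mass}, every periodic orbit also meets the line $W=1$. Theorem~\ref{thm:threshold}(ii) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:universal}}\label{sec:univ}

The proof passes through a class of cubic vector fields that describe interacting oscillations. We show that this class can imitate any $X$, and then that markets can imitate any member of the class.

\subsection{Amplitude Fields}

A \emph{frequency set} is a finite set $\Omega=-\Omega\subset\R\setminus\{0\}$ that is disjoint from $\Omega+\Omega$. Let
\[
\calZ=\{z\in\C^\Omega:z_{-\omega}=\bar z_\omega\},\qquad\calR(z)_\omega=\ii\omega z_\omega.
\]
The space $\calZ$ has real dimension $|\Omega|$. We call a function \emph{rotation invariant} if its derivative along the vector field $\calR$ vanishes. An \emph{amplitude field} is a vector field on $\calZ$ of the form
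\begin{equation}\label{A}
A_\omega(z)=d_\omega z_\omega+c_\omega\sum_{\omega'+\omega''+\omega'''=\omega}g_{\omega'+\omega''}\,z_{\omega'}z_{\omega''}z_{\omega'''}.
\end{equation}
Here the sum is over ordered triples in $\Omega$, $c,d\in\calZ$, and $g:\Omega+\Omega\to\C$ satisfies $g_{-\nu}=\bar g_\nu$ and $g_0=0$.

\begin{proposition}\label{prop:emulate}
Given $M$, $X$ and $\eps$, there are an amplitude field $A$, an open set $O\subset\calZ$, smooth rotation invariant maps $\pi_0:O\to M$ and $\phi_1,\dots,\phi_r:O\to\R$, and $\theta_0>0$ with the following properties. The set $\calV=\{z\in O:\phi_l(z)\le0\text{ for all }l\}$ is compact, $\pi_0|_\calV$ has a continuous right inverse, and
\begin{equation}\label{inward}
D\phi_l\,A<0\ \text{ on }\calV\cap\{\phi_l=0\},\qquad
\big|\theta_0^{-1}D\pi_0\,A-X\circ\pi_0\big|<\eps\ \text{ on }\calV.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: approximation of $X$.} Embed $M$ in $(0,\infty)^n$ for some $n$. Let $K\subset(0,\infty)^n$ be a thin closed tubular neighborhood, with nearest-point projection $\pr$. For $u\in K$, let $\xi(u)$ be the vector tangent to $M$ at $\pr u$ with $D\pr(u)\xi(u)=X(\pr u)$. The field $\tilde X(u)=\xi(u)-(u-\pr u)$ points strictly inward on $\partial K$ and satisfies $D\pr\,\tilde X=X\circ\pr$.

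The functions $(1+\alpha\cdot u)^{-2}$, with $\alpha$ in any neighborhood of $0\in\R^n$, span a dense subspace of $C(K)$. Indeed, their derivatives in $\alpha$ at $0$ are nonzero multiples of all monomials. Approximating the functions $\tilde X_j(u)/u_j$, we obtain a field
\[
\hat X_j(u)=u_j\sum_{k=1}^{n'}\frac{b_{jk}}{l_k(u)^2},\qquad l_k(u)=1+\alpha_k\cdot u\ge\tfrac12\ \text{ on }K,
\]
that points strictly inward on $\partial K$ and satisfies $|D\pr\,\hat X-X\circ\pr|<\eps$ on $K$.

\emph{Step 2: the amplitude field.} Take positive, rationally independent numbers $\omega_j$ and $\nu_k$, for $j\in[n]$ and $k\in[n']$. Let $\Omega$ consist of all $\pm\omega_j$, $\pm\nu_k$ and $\pm3\nu_k$. The sum of the integer coefficients is odd on $\Omega$ and even on $\Omega+\Omega$, so $\Omega$ is a frequency set. Write
\[
\zeta_j=z_{\omega_j},\qquad p_k=z_{\nu_k},\qquad q_k=z_{3\nu_k},\qquad u_j=|\zeta_j|^2.
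\]
For a small $\kappa>0$, set
\begin{gather*}
(d,c)_{\omega_j}=(0,-\ii),\qquad(d,c)_{\nu_k}=(1,\ii),\qquad(d,c)_{3\nu_k}=(-1,-\ii\kappa^3),\\
g_{2\nu_k}=\ii,\qquad g_{4\nu_k}=-\ii,\qquad g_{3\nu_k\pm\omega_j}=\ii t^\pm_{jk},
\end{gather*}
where the real numbers $t^\pm_{jk}$ solve $2\kappa^3(t^+_{jk}+t^-_{jk})=-\alpha_{kj}$ and $4(t^+_{jk}-t^-_{jk})=b_{jk}$. Use the conjugate values at the opposite frequencies, and let $g$ vanish elsewhere. At $\nu=2\nu_k$, $4\nu_k$, $3\nu_k+\omega_j$ and $3\nu_k-\omega_j$, the sum $\sum_{\omega'+\omega''=\nu}z_{\omega'}z_{\omega''}$ equals
\[
p_k^2+2q_k\bar p_k,\qquad2p_kq_k,\qquad2q_k\zeta_j,\qquad2q_k\bar\zeta_j,
\]
respectively. Inserting this into \eqref{A}, the equation $\dot z=A(z)$ becomes
\begin{equation}\label{net}
\begin{aligned}
\dot p_k&=(1-|p_k|^2)p_k-q_k\bar p_k^2+4|q_k|^2p_k,\\
\dot q_k&=\kappa^3p_k^3-l_k(u)q_k,\\
\dot\zeta_j&=\tfrac12\zeta_j\sum_kb_{jk}|q_k|^2.
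\end{aligned}
\end{equation}

\emph{Step 3: the set $\calV$.} Put $E_k=|p_k|^2-1$ and $H_k=\kappa^{-3}q_k-p_k^3/l_k(u)$, and define
\[
\calV=\{z:u\in K,\ E_k^2\le\kappa^4,\ |H_k|^2\le\kappa^2\text{ for all }k\},\qquad\pi_0=\pr(u).
\]
The set $\calV$ is compact. The functions $|u-\pr u|^2$, $E_k^2$ and $|H_k|^2$ that define it are smooth and rotation invariant near $\calV$, and so is $\pi_0$. On $\calV$, \eqref{net} gives
\begin{gather*}
\dot p_k=-E_kp_k+O(\kappa^3),\qquad\dot u=\kappa^6\big(\hat X(u)+O(\kappa)\big),\\
\dot E_k=-2E_k(1+E_k)+O(\kappa^3),\qquad\dot H_k=-l_k(u)H_k+O(\kappa^2),
\end{gather*}
with constants independent of $\kappa$. So \eqref{inward} holds with $\theta_0=\kappa^6$ when $\kappa$ is small. A right inverse of $\pi_0$ sends $u\in M$ to $\zeta_j=\sqrt{u_j}$, $p_k=1$, $q_k=\kappa^3/l_k(u)$.
\end{proof}

\subsection{Realizing Amplitude Fields by Markets}

We need two lemmas. The first is a version of the classical normal form at a multiple Hopf point \citep[Chapter~3]{GH}. We include the proof because we need the coefficients and an estimate on a full neighborhood.

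\begin{lemma}\label{lem:nf}
Let $\Omega$ be a frequency set. Let $J$ be a real $N\times N$ matrix with simple eigenvalues $\ii\omega$, $\omega\in\Omega$, and corresponding eigenvectors $v_\omega$ with $\one^\top v_\omega=1$. Suppose that its other eigenvalues have negative real part. Consider the equation
\begin{equation}\label{xi}
\xi'=J\xi+\delta^2b^{(1)}w+b^{(2)}w^2+b^{(3)}w^3+O(w^4),\qquad w=\one^\top\xi,
\end{equation}
with $b^{(k)}\in\R^N$ and a remainder independent of $\delta$. Set $G_k(s)=\one^\top(s-J)^{-1}b^{(k)}$ and
\begin{align}
C_{\omega,\nu}&=2\,G_2(\ii\nu)\Res_{\ii\omega}G_2+\Res_{\ii\omega}G_3,\label{C}\\
\hat A_\omega(z)&=z_\omega\Res_{\ii\omega}G_1+\sum_{\omega'+\omega''+\omega'''=\omega}C_{\omega,\omega'+\omega''}\,z_{\omega'}z_{\omega''}z_{\omega'''}.\notag
\end{align}
Fix $R>0$. For small $\delta>0$ there are smooth local coordinates $(z,y)\in\calZ\times\R^{N-|\Omega|}$ whose range contains $\{|z|\le R,\,|y|\le1\}$, such that uniformly on this set
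\[
\xi=O(\delta),\qquad z'=\calR(z)+\delta^2\hat A(z)+O(\delta^3),\qquad(|y|^2)'<0\ \text{ if }|y|=1.
\]
\end{lemma}

\begin{proof}
Let $\Pi_\omega$ be the spectral projection for $\ii\omega$. Then $\Pi_\omega b^{(k)}=v_\omega\Res_{\ii\omega}G_k$. Identify the stable subspace of $J$ with $\R^{N-|\Omega|}$ in such a way that $y\cdot Jy\le-c|y|^2$ for some $c>0$. Let $\partial$ denote differentiation along $\calR$. It multiplies a monomial of total frequency $\nu$ by $\ii\nu$. Define
\[
\Theta_1(z)=\sum_\omega z_\omega v_\omega,\qquad
\Theta_2(z)=\sum_{\omega,\omega'}z_\omega z_{\omega'}\big(\ii(\omega+\omega')-J\big)^{-1}b^{(2)},\qquad w_k=\one^\top\Theta_k.
\]
The inverses exist because $\Omega$ is a frequency set. We have $(\partial-J)\Theta_1=0$ and $(\partial-J)\Theta_2=b^{(2)}w_1^2$. Consider next
\[
\Xi=b^{(1)}w_1+2b^{(2)}w_1w_2+b^{(3)}w_1^3-\Theta_1(\hat A).
\]
By the definition of $\hat A$, the terms of $\Xi$ with total frequency $\omega\in\Omega$ add up to an element of $\ker\Pi_\omega$, on which $\ii\omega-J$ is invertible. For all other real $\nu$, the matrix $\ii\nu-J$ is invertible. So there is a polynomial $\Theta_3$ with $(\partial-J)\Theta_3=\Xi$. By conjugate symmetry, all $\Theta_k$ are real valued.

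Let $\Theta=\Theta_1+\delta\Theta_2+\delta^2\Theta_3$ and $\xi=\delta\Theta(z)+\delta^3y$. On bounded sets, $\xi/\delta$ is a $C^1$-small perturbation of a linear isomorphism in the variables $(z,\delta^2y)$. Hence $(z,y)$ are coordinates. Write $z'=\calR(z)+\delta^2(\hat A(z)+\Delta_1)$ and $y'=Jy+\Delta_2$, and substitute into \eqref{xi}. By the three identities for the $\Theta_k$, what remains is
\[
\delta^3\big(D\Theta(z)\Delta_1+\Delta_2\big)=O(\delta^4).
\]
The map $(\Delta_1,\Delta_2)\mapsto D\Theta(z)\Delta_1+\Delta_2$ has a uniformly bounded inverse. Thus $\Delta_1$ and $\Delta_2$ are $O(\delta)$, which proves the claims.
\end{proof}

The second lemma shows that positive weights $\beta_i$ give enough freedom to prescribe the frequency response.

\begin{lemma}\label{lem:interp}
Let $\Omega,c,g$ be as in \eqref{A} and let $\eps>0$. There are $N\ge|\Omega|+2$, numbers $\beta_2>\dots>\beta_{N-1}>0$, and a monic polynomial $P$ of degree $N-2-|\Omega|$ with negative roots such that
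\[
\ell(s)=\frac{P(s)\prod_{\omega\in\Omega}(s-\ii\omega)}{\prod_{i=2}^{N-1}(s+\beta_i)}
\]
satisfies $|1/\ell'(\ii\omega)-c_\omega|<\eps$ for $\omega\in\Omega$, and $|1/\ell(\ii\nu)-g_\nu|<\eps$ for $0\ne\nu\in\Omega+\Omega$.
\end{lemma}

\begin{proof}
Let $\nu_1,\dots,\nu_p$ be the positive elements of $\Omega\cup(\Omega+\Omega)$. The finite products of factors $(s+a)/(s+b)$ with $a,b>0$ form a group. Evaluation at $\ii\nu_1,\dots,\ii\nu_p$ is a homomorphism from this group to $(\C\setminus\{0\})^p$. We claim that it is onto.

The vectors $(1/(b+\ii\nu_l))_{l\le p}$, $b>0$, span $\C^p$ over $\R$. Otherwise the rational function
\[
b\mapsto\sum_l\Big(\frac{\alpha_l}{b+\ii\nu_l}+\frac{\bar\alpha_l}{b-\ii\nu_l}\Big)
\]
would vanish identically for some $\alpha\ne0$, which is impossible as its poles are distinct. Choose $b_1,\dots,b_{2p}$ that give a basis. The map $a\mapsto\big(\prod_k(\ii\nu_l+a_k)/(\ii\nu_l+b_k)\big)_{l\le p}$ then has an invertible derivative at $a=b$. So the image of the homomorphism contains a neighborhood of the identity. The claim follows because $(\C\setminus\{0\})^p$ is connected.

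Multiplying $(s+1)^{-|\Omega|}\prod_\omega(s-\ii\omega)$ by a group element, we can thus give $\ell'(\ii\omega)$ and $\ell(\ii\nu)$ any nonzero values for $\omega,\nu>0$. Negative frequencies receive the conjugate values. Finally, a small perturbation makes the roots of the denominator distinct.
\end{proof}

\begin{proposition}\label{prop:realize}
Fix a supercritical order flow, an amplitude field $A$, and $R,\eps>0$. There are a market with $W^*=1$ and strictly ordered weights and thresholds, a number $\delta>0$, and smooth coordinates $(z,y)$ on an open subset of $(0,\infty)^N$ whose range contains $\{|z|\le R,\,|y|\le1\}$, such that on this set
\[
|W-1|<\eps,\qquad|z'-\calR(z)-\delta^2A(z)|<\delta^2\eps,\qquad(|y|^2)'<0\ \text{ if }|y|=1.
\]
\end{proposition}

\begin{proof}
Take $N$ and $\ell$ from Lemma~\ref{lem:interp}, with an accuracy to be fixed in Step 3.

\emph{Step 1: the thresholds.} The function $\rho$ is negative somewhere on $(\gamma^*,\infty)$, and its upper limit at infinity is $\gamma^*f(\gamma^*)>0$. Apply the mean value theorem just to the left of the first zero that follows a negative value. This gives an open interval $I\subset(\gamma^*,\infty)$ on which
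\begin{equation}\label{I}
-\lambda/\Lambda<\rho<0\qquad\text{and}\qquad\rho'>0.
\end{equation}
Let $a_1=\gamma^*$, so that $W^*=1$, and let $a_2<\dots<a_N$ lie in $I$. By \eqref{hprime}, the derivatives of $h_i$ of order two and higher depend on the market only through the thresholds, and
\[
\mu h_i''(1)=\Lambda\big(a_im'(a_i)-a_{i+1}m'(a_{i+1})\big),\qquad i<N.
\]
By \eqref{m} and Assumption~\ref{ass}(iii), $\gamma m'(\gamma)$ is not constant on $I$. So we can fix $a_2$ with $\alpha:=h_1''(1)/2\ne0$. For $1<i<N$, we have $h_i''(1)\to0$ as $a_N\downarrow a_2$.

\emph{Step 2: the spectrum.} For small $\eta>0$ and large $\Gamma$, put $\beta_1=\Gamma$, $\beta_N=1/\Gamma$ and
\begin{equation}\label{Ldesign}
L(s)=\frac{s+\eta\Gamma}{s+\Gamma}\;\ell(s)\;\frac{s+\varphi^*/(\eta\Gamma\ell(0))}{s+1/\Gamma}.
\end{equation}
Then $L(\infty)=1$ and $L(0)=\varphi^*$. Partial fractions give $L(s)=1-\sum_ik_i\beta_i/(s+\beta_i)$, where $k_i=-\beta_i^{-1}\Res_{-\beta_i}L$ and $\sum_ik_i=1-\varphi^*$. As $\Gamma\to\infty$,
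\[
k_1\to1-\eta,\qquad k_i\to-\eta\beta_i^{-1}\Res_{-\beta_i}\ell\quad\text{for }1<i<N.
\]
So $k\to(1,0,\dots,0,-\varphi^*)$ as first $\Gamma\to\infty$ and then $\eta\to0$. Define
\[
\lambda_i=\mu k_i-\Lambda\big(m(a_i)-m(a_{i+1})\big).
\]
These numbers add up to $\mu(1-\varphi^*)-\Lambda m(\gamma^*)=\lambda$. In the same iterated limit,
\[
\lambda_1\to\lambda+\Lambda\rho(a_2),\qquad\lambda_i\to\Lambda\big(\rho(a_{i+1})-\rho(a_i)\big)\ \ (1<i<N),\qquad\lambda_N\to-\Lambda\rho(a_N).
\]
All limits are positive by \eqref{I}. For small $\eta$ and large $\Gamma$ we have therefore defined a market for the given order flow, and $h_i'(1)=k_i$ by \eqref{hprime}.

By \eqref{L}, \eqref{Ldesign} and $\ell(0)>0$, its Jacobian $J$ has the simple eigenvalues $\ii\omega$, $\omega\in\Omega$, and all other eigenvalues are negative. An eigenvector $v$ for $\ii\omega$ has $\one^\top v\ne0$, since otherwise $Jv=-\operatorname{diag}(\beta)v$. Solving $(s-J)\xi=b$ for $\one^\top\xi$ gives
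\begin{equation}\label{transfer}
\one^\top(s-J)^{-1}b=\frac1{L(s)}\sum_i\frac{b_i}{s+\beta_i}.
\end{equation}

\emph{Step 3: the cubic coefficients.} The Taylor coefficients of \eqref{x} are $b^{(2)}_i=\beta_ih_i''(1)/2$ and $b_i^{(3)}=\beta_ih_i'''(1)/6$. As $\Gamma\to\infty$, locally uniformly on $\C\setminus(-\infty,0]$,
\[
L\to\eta\ell,\qquad\sum_i\frac{b_i^{(2)}}{s+\beta_i}\to\psi(s):=\alpha+\sum_{1<i<N}\frac{\beta_ih_i''(1)}{2(s+\beta_i)}.
\]
The corresponding sum for $b^{(3)}$ also has a limit that is independent of $\eta$. By \eqref{transfer}, the limits of $\Res_{\ii\omega}G_2$ and $\Res_{\ii\omega}G_3$ are therefore $O(1/\eta)$. The value $G_2(0)=\sum_ih_i''(1)/(2\varphi^*)$ depends on neither $\eta$ nor $\Gamma$. Hence \eqref{C} yields
\[
\lim_{\eta\to0}\lim_{\Gamma\to\infty}\frac{\eta^2}{2\alpha^2}\,C_{\omega,\nu}=
\begin{cases}
\dfrac{\psi(\ii\omega)\psi(\ii\nu)}{\alpha^2\,\ell'(\ii\omega)\,\ell(\ii\nu)},&\nu\ne0,\\[2ex]
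0,&\nu=0.
\end{cases}
\]
Moreover, $\psi\to\alpha$ as $a_N\downarrow a_2$. We now fix, in this order, $\ell$, the thresholds, $\eta$ and $\Gamma$. This makes all $\eta^2C_{\omega,\nu}/(2\alpha^2)$ as close to $c_\omega g_\nu$ as we wish. We require that the two corresponding cubic fields differ by less than $\eps/2$ on $\{|z|\le R\}$.

\emph{Step 4: the linear coefficients.} The Cauchy matrix with entries $1/(s+\beta_i)$, for $s\in\ii\Omega\cup\{0\}$ and $i\in[N]$, has full row rank. So there is $b^{(1)}$ with
\[
\sum_i\frac{b^{(1)}_i}{\beta_i}=0,\qquad\sum_i\frac{b_i^{(1)}}{\ii\omega+\beta_i}=d_\omega L'(\ii\omega)\quad(\omega\in\Omega),
\]
and by conjugate symmetry it can be taken real. Then $\Res_{\ii\omega}G_1=d_\omega$ by \eqref{transfer}. Replace $\lambda_i$ by $\lambda_i+\delta^2\mu b_i^{(1)}/\beta_i$. For small $\delta$ these rates are positive, their sum is still $\lambda$, and $W^*$ is still $1$. The deviation $\xi$ of $x$ from the new equilibrium solves \eqref{xi}. Apply Lemma~\ref{lem:nf}, and divide its coordinate $z$ by $\eta/(\sqrt2|\alpha|)$. This multiplies the cubic coefficients by $\eta^2/(2\alpha^2)$ and preserves the linear ones. The claim follows for small $\delta$.
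\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Take $A$, $\calV$, $\phi_l$, $\pi_0$ and $\theta_0$ from Proposition~\ref{prop:emulate}. Apply Proposition~\ref{prop:realize} with a ball that contains $\calV$ and with an accuracy $\eps'<\eps$. Set
\[
\calU=\{z\in\calV,\ |y|\le1\},\qquad\pi=\pi_0(z),\qquad\theta=\mu\delta^2\theta_0.
\]
The right inverse of $\pi_0$, with $y=0$, gives $\sigma$. If $\phi$ is one of the rotation invariant maps $\phi_l$ and $\pi_0$, then on $\calU$
\[
\frac{d}{dt}\phi(z)=\frac\mu W\,D\phi(z)z'=\mu\delta^2\big(D\phi(z)A(z)+O(\eps')\big),
\]
with a constant that depends only on $A$, $\calV$ and $\phi$. The inequalities in \eqref{inward} are strict and hold on compact sets. So for small $\eps'$, each function that defines $\calU$, including $|y|^2$, strictly decreases wherever its constraint is active. Thus $\calU$ is a trapping region, and \eqref{emul} holds. The strict inequalities persist under small changes of the parameters, because the vector field \eqref{fluid} depends continuously on them.
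\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chaos}]
(i) Take $X(\vartheta)=\sin(k\vartheta)$ on the circle, and fix disjoint short closed arcs around its $k$ sinks. For small $\eps$, their preimages under $\pi$ are trapping regions.

(ii) We adapt the semiconjugacy argument of \citet{Franks}. Let $B$ be the given automorphism of $\mathbb T^2$, and let $X$ generate its suspension flow on the mapping torus $M$. Let $\calS$ be the preimage under $\pi$ of the fibre $\mathbb T^2\times\{0\}$. For small $\eps$, the circle coordinate of $\pi(Q_t)$ increases at a speed between $\theta/2$ and $2\theta$. So the return map $\calT:\calS\to\calS$ is well defined, continuous and injective. By \eqref{emul}, $\pi\calT$ is uniformly close to $B\pi$. Hence $\pi\calT=B\pi+\Delta$ for a continuous map $\Delta:\calS\to\R^2$.

Split $\Delta=\Delta^u+\Delta^s$ along the unstable and stable eigenspaces of $B$. On $\calT^n\calS$ define
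\[
H_n=\pi+\sum_{k\ge0}B^{-k-1}\Delta^u\calT^k-\sum_{k=1}^nB^{k-1}\Delta^s\calT^{-k}.
\]
Define $H_\infty$ in the same way on $\calS_\infty=\bigcap_n\calT^n\calS$. The terms decay geometrically, so these maps are continuous. Telescoping gives $H_\infty\calT=BH_\infty$.

It remains to show that $H_\infty$ is onto. The map $H_n\calT^n\sigma:\mathbb T^2\to\mathbb T^2$ differs from $B^n$ by a continuous $\R^2$-valued function. It therefore has degree one and is onto. Given $v\in\mathbb T^2$, choose $q_n\in\calT^n\calS$ with $H_n(q_n)=v$. A subsequence converges to some $q\in\calS_\infty$. As $j\to\infty$, the distance between $H_n$ and $H_j$ on $\calT^n\calS$ tends to zero uniformly in $n\ge j$. So $H_j(q)\to v$, that is, $H_\infty(q)=v$.
\end{proof}

\section{Proof of Theorem \ref{thm:stoch}}\label{sec:stoch}

It is a familiar principle that small-noise stationary laws converge to invariant measures and avoid repellers; see, e.g., \citet{FP}. We give a direct proof because our rates are discontinuous at the boundary. Let $\calL_n$ be the generator of \eqref{chain} and let $\Psi$ be its drift. The drift is bounded, does not depend on $n$, and agrees with \eqref{fluid} on $(0,\infty)^N$.

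\emph{Step 1: recurrence and tightness.} Let $V(q)=\sum_i\beta_iq_i^2/\lambda_i$ and $x_i=\beta_iq_i$. A nonempty exchange is chosen only by types $\gamma\ge a_1W$, and $\sum_ix_i^2/\lambda_i\ge W^2/\lambda$ by the Cauchy--Schwarz inequality. Since $\mu>\lambda$, it follows that
\[
\calL_nV\le2W\Big(1+\frac{\Lambda\Fb(a_1W)}{\min_i\lambda_i}-\frac\mu\lambda\Big)+C\le C'-cW,
\]
with positive constants independent of $n$. The chain is irreducible and has bounded rates, and $W$ has finite sublevel sets. By the Foster--Lyapunov criterion \citep[Theorems~4.2 and~4.3]{MT}, the chain is positive recurrent and $\int W\,d\sfP_n\le C'/c$. This gives tightness.

\emph{Step 2: the boundary.} Stationarity and Taylor's formula give
\begin{equation}\label{stat}
\int\Psi\cdot\nabla\phi\,d\sfP_n=O(1/n)
\end{equation}
for every bounded $C^2$ function $\phi$ with bounded derivatives. We have $\sum_i\Psi_i\ge\Lambda(\Fb(a_1W)-\Fb(\gamma^*))$, which is bounded below by a positive constant on some set $\{\sum_iq_i\le2s\}$. Take $\phi=\phi_0(\sum_iq_i)$, where $\phi_0'\ge0$ equals $1$ on $[0,s]$ and vanishes beyond $2s$. Then \eqref{stat} gives $\sfP_n(\sum_iq_i\le s)\to0$. Outside this set, $\Psi_i\ge\lambda_i/2$ whenever $q_i$ is small enough. The same argument with a function of $q_i$ shows that $\sfP_n(q_i\le s')\to0$ for some $s'>0$.

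\emph{Step 3: invariance.} Let $\sfP$ be a limit point. It gives no mass to a neighborhood of the boundary, so \eqref{stat} yields $\int\Psi\cdot\nabla\phi\,d\sfP=0$ for every smooth $\phi$ on $(0,\infty)^N$ with bounded support. Let $\Phi_t$ be the fluid flow. As $\Psi$ is bounded, $\phi\circ\Phi_t$ is again such a function. Thus $\frac d{dt}\int\phi\circ\Phi_t\,d\sfP=0$, and $\sfP$ is invariant. If $Q^*$ is globally stable, letting $t\to\infty$ gives $\int\phi\,d\sfP=\phi(Q^*)$. This proves (i).

\emph{Step 4: the source.} In case (ii), put $\xi=q-Q^*$. There are an inner product and $c,r>0$ such that the ball $\|\xi\|\le4r$ lies in $(0,\infty)^2$ and $\langle\xi,\Psi\rangle\ge c\|\xi\|^2$ on it. No nonconstant periodic orbit meets this ball. By Poincar\'e's recurrence theorem and Theorem~\ref{thm:threshold}(ii), each limit point is carried by $Q^*$ and the periodic orbits. Hence
\begin{equation}\label{annulus}
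\sfP_n(r\le\|\xi\|\le4r)\to0.
\end{equation}
Let $\phi_n=\log(\|\xi\|^2+K/n)$, with $K$ to be chosen. Its third derivatives are $O(n^{3/2})$. The total jump rate in coordinate $i$ lies between $n\lambda_i$ and a constant times $n$. So Taylor's formula gives $c_0,C_0>0$, independent of $n$ and $K$, such that
\[
\calL_n\phi_n\ge\frac{(2c-C_0/K)\|\xi\|^2+c_0/n}{\|\xi\|^2+K/n}-O(n^{-1/2})\qquad\text{for }\|\xi\|\le r.
\]
With $K=C_0/c$, the right side is at least some $c_1>0$ for large $n$. Multiply $\phi_n$ by a fixed smooth cutoff that equals $1$ for $\|\xi\|\le2r$ and $0$ for $\|\xi\|\ge3r$. For large $n$, the generator applied to the product is at least $c_1$ for $\|\xi\|<r$, is uniformly bounded on the annulus in \eqref{annulus}, and vanishes beyond it. Its $\sfP_n$-integral is zero, so
\[
c_1\,\sfP_n(\|\xi\|<r)\le C\,\sfP_n(r\le\|\xi\|\le4r)\to0.
\]
This proves (ii).\qed

\end{document}
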